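# Existence of conformal RG interfaces in holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence theorems for domain walls dual to conformal interfaces, in Einstein gravity coupled to any number of scalars and in any dimension $D\ge3$. Suppose the potential is bounded below and two AdS vacua satisfy a positive energy condition. Then they are joined by an interface with no sources on either side if and only if a certain Schrödinger operator is positive along some path between them. This holds whenever the vacua are connected by RG flows, and the solution can be chosen to minimise the interface entropy. For such vacua this proves a conjecture of Arav, Cheung, Gauntlett, Roberts and Rosen. We also show that the unrestricted conjecture is false, and give a sharp criterion for a single scalar. Finally, with no global assumption on the potential, every transverse RG flow gives a family of RG interfaces. For BPS flows of $\mathcal N=1$, $D=4$ supergravity these can be taken to be superconformal.

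## 1 Introduction

A relevant deformation that takes one CFT to another is expected to define an interface between them, obtained by deforming the theory on a half space and going to long distances [1,2]. In holography the RG flow is a Poincaré invariant domain wall between two AdS vacua, while the RG interface should be a domain wall with $AdS_d$ slices. The two walls obey different equations and boundary conditions, so the first does not obviously imply the second.

Arav, Cheung, Gauntlett, Roberts and Rosen [3] numerically constructed superconformal interfaces between $\mathcal N=4$ SYM and the Leigh-Strassler (LS) SCFT, and extended the analysis of the ABJM/$G_2$ interfaces of [4]. Their solutions have position dependent sources on the UV side, except for one member of each family, which separates two undeformed CFTs. From these examples they suggested that a generic holographic flow has an RG interface, and conjectured that a source-free one always exists. They also asked whether two IR fixed points with no flow between them can be joined by an interface.

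Other smooth interfaces have been found numerically [5,7,8], or by designing a solvable potential [6]. The solution space of a single-scalar model, including source-free solutions, was mapped in [9], and the entropy of the solutions of [3] was computed in [10]. These works treat particular potentials. A general criterion is known in the thin-wall model, where the tension must lie between the Coleman-De Luccia and Randall-Sundrum values (see [11,12]).

Here we address the questions of [3] for general scalar manifolds and potentials, with full backreaction. Our main result, Theorem 1, is a necessary and sufficient condition for a source-free interface between two stable vacua, when the potential is bounded below. The condition is met if the vacua are related by any chain of RG flows. It is also met if they are joined by any interface with sources, so such sources can always be removed.

The proof is variational. We maximise the action over the warp factor and then minimise over the scalars. The main difficulty is to stop the wall from escaping to the conformal boundary as the cutoff is removed, and this is where stability enters.

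Stability cannot be omitted. Theorem 2 gives the exact condition for one scalar. Theorem 3 exhibits a source-driven flow, between vacua obeying the Breitenlohner-Freedman (BF) bound, that has no source-free interface. If UV sources are allowed, no global hypothesis is needed. Theorems 4 and 5 show that transversality of the flow is then enough, and they apply to the flows studied in [3].

Section 2 proves the main theorem, and section 3 treats a single scalar. Section 4 treats transverse flows and gives supergravity examples. Section 5 discusses what remains open, and appendix A contains a lemma on superpotentials.

## 2 Interfaces without sources

### 2.1 The gravity model

Let $d\ge2$, and let the scalars take values in a complete connected Riemannian manifold $(M,G)$ of dimension $n$. In $D=d+1$ dimensions we take

$$
\mathcal L=\mathcal R-(d-1)\,G_{ij}\,\partial_\mu\phi^i\partial^\mu\phi^j+d(d-1)\,U(\phi), \tag{2.1}
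$$

with $U$ smooth. The scalar potential is $-d(d-1)U$. A *vacuum* is a critical point $q$ of $U$ with $U(q)=L_q^{-2}>0$. Its masses $m^2=\Delta(\Delta-d)/L_q^2$ are the eigenvalues of $-\frac d2\,\mathrm{Hess}\,U$, and we take $\Delta\ge d/2$.

Consider

$$
ds^2=e^{2A(r)}ds_d^2+dr^2,\qquad \phi=\phi(r). \tag{2.2}
$$

Set $k=e^{-A}$ if $ds_d^2$ is unit radius $AdS_d$, and $k=0$ if it is flat. The equations of motion are

$$
\nabla_r\phi'+dA'\phi'+\tfrac d2\nabla U=0,\qquad A''=k^2-|\phi'|^2,\qquad A'^2+k^2=U+\tfrac1d|\phi'|^2. \tag{2.3}
$$

With $H=(A'^2+k^2)^{1/2}$ and $c=A'/H$, they imply

$$
H'=-c\,|\phi'|^2,\qquad |\phi'|^2=d(H^2-U). \tag{2.4}
$$

Both kinds of wall that we need are solutions on the whole line, with $(\phi,\phi',A')\to(q,0,1/L_q)$ as $r\to\infty$.

- A *flow* from $p$ to $q$ has $k=0$ and tends to $(p,0,1/L_p)$ as $r\to-\infty$. Thus $p$ is the IR vacuum.
- An *interface* between $p$ and $q$ has $k=e^{-A}$ and tends to $(p,0,-1/L_p)$ as $r\to-\infty$.

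The end at $q$ is *source-free* if

$$
e^{dA/2}\big(\mathrm{dist}(\phi,q)+|\phi'|\big)\to0. \tag{2.5}
$$

Strictly above the BF bound, this says that all the modes $e^{-(d-\Delta)A}$ are absent. These modes are the sources in standard quantisation. An interface is source-free if both its ends are.

At a source-free end $H-1/L_q=o(e^{-dA})$. A source-free interface therefore has a finite value of

$$
\mathcal S=\lim_{R\to\infty}\Big[\int_{e^A\le R}e^{(d-2)A}dr-s_p(R)-s_q(R)\Big],\qquad s_q(R)=\int_{L_q}^R\frac{a^{d-3}\,da}{\sqrt{L_q^{-2}-a^{-2}}}. \tag{2.6}
$$

This is the subtracted area integral that gives the interface entanglement entropy [15]. We call it the interface entropy.

### 2.2 Stable vacua and linked vacua

We call a vacuum $q$ *stable* if there is a $C^2$ function $W$ on $M$ with

$$
U\le W^2-\tfrac1d|\nabla W|^2,\qquad W(q)=\frac1{L_q},\qquad \mathrm{Hess}\,W(q)<\frac{d}{2L_q}\,G, \tag{2.7}
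$$

such that $\inf W>0$ and $|\nabla W|$ is bounded on each set $\{W\le b\}$. This is the superpotential hypothesis of the positive energy theorem [13], on the branch singled out in [14]. It implies $\nabla W(q)=0$ and the strict BF bound. Different vacua may use different functions $W$. A global maximum of $U$ is always stable, with $W$ constant.

To a path $\phi(r)$ we associate the quadratic form

$$
Q_\phi[v]=\int\Big(\frac4{d^2}v'^2+P_\phi v^2\Big)dr,\qquad P_\phi=U(\phi)-\tfrac1d|\phi'|^2. \tag{2.8}
$$

We call $p$ and $q$ *linked* if there is a smooth path on $\mathbb R$, equal to $p$ for large negative $r$ and to $q$ for large positive $r$, such that $Q_\phi[v]\ge\delta\int v^2$ for some $\delta>0$ and all $v\in H^1(\mathbb R)$.

**Lemma 1.** *Being linked is an equivalence relation. Two vacua are linked if they are joined by a path on which $U>0$, by a flow, or by an interface.*

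*Proof.* A path with $U>0$, traversed slowly enough, has $P_\phi\ge\delta>0$.

For a flow or an interface, (2.3) gives $P_\phi=\frac2dA''+A'^2+\frac{d-2}dk^2$. Hence

$$
Q_\phi[v]=\int\Big(\frac2dv'-A'v\Big)^2+\frac{d-2}d\int k^2v^2\ge0.
$$

The essential spectrum is positive, because $P_\phi$ has positive limits at both ends. A zero mode would be proportional to $e^{dA/2}$, which is not square integrable. So there is a gap. Cutting off the tails of the path changes $P_\phi$ by an arbitrarily small amount, uniformly in $r$, and preserves the gap.

Reflexivity and symmetry are clear. For transitivity, join two paths with a long stay at the intermediate vacuum. Choose $\chi_1^2+\chi_2^2=1$, passing slowly from $\chi_1=1$ to $\chi_2=1$ during that stay. The localisation identity

$$
Q[v]=Q[\chi_1v]+Q[\chi_2v]-\frac4{d^2}\int(\chi_1'^2+\chi_2'^2)v^2
$$

shows that the joined path has a gap. ∎

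**Theorem 1.** *Suppose that $U$ is bounded above and that $p$ and $q$ are stable vacua. The following are equivalent.*

1. *The vacua $p$ and $q$ are linked.*
2. *There is an interface between them, with or without sources.*
3. *There is a source-free interface between them.*

*When these hold, some source-free interface minimises $\mathcal S$ among all source-free interfaces between $p$ and $q$.*

In this class of theories, every flow between stable vacua thus has a source-free RG interface. Two stable IR vacua reached from a common UV vacuum are also joined by a source-free interface, whether or not a flow connects them. If they are exchanged by a symmetry, this is a Janus solution of the type of the LS$^+$/LS$^-$ solution of [3].

Not all stable vacua are linked. Take $M=\mathbb R$ and $U=Z^2-\frac1dZ_\phi^2$ with $Z=-\sin\phi$. The vacua $\phi=\pm\pi/2$ are global maxima of $U$. Along any path from $-\pi/2$ to $\pi/2$ we have $P_\phi\le Z^2+\frac2dZ'$. The normalisable function $v=\exp(\frac d2\int Z\,dr)$ then has $Q_\phi[v]\le0$, so there is no interface. This wall has exactly the Randall-Sundrum tension. Linking and stability are the counterparts of the upper and lower thin-wall bounds.

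By Lemma 1 it remains to prove that 1 implies 3, and the last assertion. The proof uses only two derivatives of $U$. Below, $U_*=\sup U$, and $C$ denotes constants independent of the cutoff $R$.

### 2.3 The regulated problem

Consider $H^1$ paths $\phi:[0,T]\to M$ from $p$ to $q$, where $T>0$ is free. Let $u\ge0$ be an $H^1$ function with $u(0)=u(T)=R^{d/2}$. Put $\theta=2(d-2)/d$, with $u^0=1$, and define

$$
I[\phi,u]=-Q_\phi[u]+\int_0^Tu^\theta\,dr,\qquad J[\phi]=\sup_uI[\phi,u]. \tag{2.9}
$$

For $u=e^{dA/2}$, the functional $I$ is proportional to the reduced Euclidean action, including the Gibbons-Hawking term. We also set

$$
F_q(R)=s_q(R)-R^d\sqrt{L_q^{-2}-R^{-2}}.
$$

**Lemma 2.** *Let $p$ and $q$ be linked. For large $R$, the functional $J$ attains its minimum $J_R$. A minimiser, together with its maximising $u=e^{dA/2}$, solves (2.3), and*

$$
\frac d2J_R=\int_0^Te^{(d-2)A}dr-R^d\big(A'(T)-A'(0)\big)\le F_p(R)+F_q(R)+C. \tag{2.10}
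$$

*Proof.* **Step 1: the maximum over $u$.** Suppose $J[\phi]<\infty$. We claim that $Q_\phi$ is positive definite on functions that vanish at the ends. Otherwise its ground state $v>0$ has eigenvalue $\nu\le0$, and the associated bilinear form satisfies

$$
Q_\phi(1,v)=\nu\int v+\frac4{d^2}\big(v'(T)-v'(0)\big)<0.
$$

Then $I[\phi,R^{d/2}+tv]\to\infty$ as $t\to\infty$, a contradiction.

Let $h$ be the unique minimiser of $Q_\phi$ with boundary values $R^{d/2}$. Since $|h|$ is also a minimiser, $h\ge0$. Since $h$ solves a linear second order equation, it has no double zero, and so $h>0$.

For $u=h+v$ we have $I=-Q_\phi[h]-Q_\phi[v]+\int(h+v)^\theta$. Replacing $v$ by its positive part does not decrease this. As $\theta<2$, the direct method gives a maximiser $u\ge h>0$. It satisfies

$$
-\frac4{d^2}u''+P_\phi u=\frac\theta2u^{\theta-1}. \tag{2.11}
$$

For any positive solution of (2.11), and any $y\ge0$ equal to $1$ at the ends, integration by parts gives

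$$
I[\phi,uy]=-\frac4{d^2}\big[uu'\big]_0^T-\frac4{d^2}\int u^2y'^2+\int u^\theta\Big(y^\theta-\frac\theta2y^2\Big).
$$

The last bracket is largest at $y=1$, where it equals $2/d$. Therefore

$$
I[\phi,uy]\le I[\phi,u]-\frac4{d^2}\int u^2y'^2,\qquad \frac d2I[\phi,u]=\int e^{(d-2)A}dr-\big[e^{dA}A'\big]_0^T. \tag{2.12}
$$

In particular the maximiser is unique.

**Step 2: an upper bound.** Let $\phi_0$ link $p$ and $q$ with gap $\delta$, and be constant for $|r|\ge a$. Choose a smooth $\bar A$ with $e^{-2\bar A}\le\delta/2$ everywhere and

$$
e^{\bar A}=L_p\cosh\frac{r-b}{L_p}\quad(r\le-a),\qquad e^{\bar A}=L_q\cosh\frac{r+b}{L_q}\quad(r\ge a).
$$

This is possible for large $b$. Then $\bar u=e^{d\bar A/2}$ solves (2.11) up to an error $g$ supported in $[-a,a]$. Restrict to the interval on which $e^{\bar A}\le R$. Since $u^\theta$ is a concave function of $u^2$, and $\bar u^{\theta-2}=e^{-2\bar A}$,

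$$
I[\phi_0,\bar u+v]-I[\phi_0,\bar u]\le-Q_{\phi_0}[v]+\frac\theta2\int e^{-2\bar A}v^2-2\int gv\le\frac2\delta\int g^2.
$$

Applying the second formula in (2.12) to the two vacuum regions gives $\frac d2I[\phi_0,\bar u]=F_p+F_q+\text{const}$. This proves the inequality in (2.10). In particular $\inf J<0$ for large $R$.

**Step 3: the minimum.** Taking $u$ constant gives

$$
J[\phi]\ge R^d\Big(\frac1d\int|\phi'|^2-U_*T\Big).
$$

For $T\ge2$, take instead $u=\epsilon$ on $[1,T-1]$ and linear on the two end intervals. This gives

$$
J[\phi]\ge(\epsilon^\theta-U_*\epsilon^2)(T-2)-C_R,
$$

where $C_R$ does not depend on $\phi$ or $T$. The coefficient of $T$ is positive for small $\epsilon$.

Along a minimising sequence, then, $T$ stays in a compact subset of $(0,\infty)$ and $\int|\phi'|^2$ is bounded. By completeness the paths stay in a compact subset of $M$. After rescaling to $[0,1]$, a subsequence converges uniformly and weakly in $H^1$. Each $I[\,\cdot\,,u]$ is lower semicontinuous under this convergence, and hence so is their supremum $J$. The limit is a minimiser.

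**Step 4: the equations of motion.** We use the usual envelope argument. Vary the minimising path and its length $T$ with a parameter $t$. Rescale to $[0,1]$, and call the resulting functional $I_t[u]$. Positive definiteness of $Q$ persists for small $t$, so the maximisers $u_t$ exist and are bounded in $H^1$.

On bounded sets, $I_t=I_0+t\dot I+o(t)$ uniformly. Hence $I_0[u_t]\ge I_0[u_0]-O(|t|)$, and (2.12) implies $u_t\to u_0$ in $H^1$. Minimality now gives

$$
0\le I_t[u_t]-I_0[u_0]\le I_t[u_t]-I_0[u_t]=t\,\dot I[u_0]+o(t).
$$

This holds for both signs of $t$, so $\dot I[u_0]=0$.

Variations of the path give the first equation in (2.3). Together with (2.11), this shows that the solution is classical and that

$$
E=e^{dA}\big(A'^2+k^2-U-\tfrac1d|\phi'|^2\big)
$$

is constant. The variation of $T$ gives $\int E\,dr=0$, so $E=0$. Then (2.11) reduces to the second equation in (2.3). The equality in (2.10) is (2.12). ∎

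### 2.4 Behaviour near the boundary

We first note a bound on $H$. At a point where $A'=0$ and $A''\ge0$, we have $H^2=k^2\ge|\phi'|^2=d(H^2-U)$. There

$$
H\le H_*\equiv\Big(\frac{d\,U_*}{d-1}\Big)^{1/2}. \tag{2.13}
$$

By (2.4), $H$ does not increase in the direction of increasing $A$. So (2.13) holds along any monotonic branch of $A$ that rises from a zero of $A'$.

**Lemma 3.** *Let $q$ be stable. There are constants $A_0$, $\lambda>1$, $c_1>0$ and $C$ with the following property. If $R>e^{A_0}$ and the solution of Lemma 2 has $A'(T)>0$, then there is a point $r_+$ with $A(r_+)=A_0$ such that on $[r_+,T]$*

$$
A'\ge c_1,\qquad \mathrm{dist}(\phi,q)^2+|\phi'|^2+\big|H-L_q^{-1}\big|\le Ce^{-\lambda dA}. \tag{2.14}
$$

*Proof.* By appendix A, we can choose $W$ so that, for some $\kappa>1$,

$$
U\le W^2-\frac\kappa d|\nabla W|^2\qquad\text{wherever }W\le H_*+1. \tag{2.15}
$$

Let $w=\inf W>0$. Since $\kappa>1$, there are $\lambda>1$ and $c_0<1$ with

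$$
\eta\equiv c_0-\frac\lambda2-\frac1{2\lambda\kappa}>0.
$$

Define $A_0$ by $e^{-A_0}=w\sqrt{1-c_0^2}$, and put $X=H-W(\phi)$.

Equations (2.4) and (2.15) give $\kappa|\nabla W|^2\le|\phi'|^2-d(H+W)X$. Where $c\ge c_0$ and $W\le H_*+1$, it follows that

$$
X'\le-c|\phi'|^2+\frac{|\phi'|^2}{2\lambda\kappa}+\frac{\lambda\kappa}2|\nabla W|^2\le-\eta|\phi'|^2-\frac{\lambda d}2(H+W)X. \tag{2.16}
$$

As $A(0)=A(T)$, the last monotonic branch of $A$ rises from a zero of $A'$. Hence $H\le H_*$ on that branch. Also $X(T)\ge0$, because $\phi(T)=q$ and $H^2\ge U$.

Now follow the solution backwards from $T$, for as long as $A>A_0$, $c>c_0$ and $W<H_*+1$. By (2.16), $X$ stays non-negative, so $w\le W\le H\le H_*$. Moreover $c^2=1-k^2/H^2>c_0^2$ as long as $A>A_0$. The only condition that can fail is therefore $A>A_0$. It must fail at some $r_+>0$, since $A(0)=A(T)$. On $[r_+,T]$ we have $A'\ge c_0w\equiv c_1$.

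From (2.16) we get $X'\le-\lambda dwX$, so $\int_{r_+}^TX\le H_*/(\lambda dw)$. Since $\frac12(H+W)\ge A'-\frac12X$, it also gives

$$
\big(e^{\lambda dA}X\big)'\le-\eta\,e^{\lambda dA}|\phi'|^2+\frac{\lambda d}2X\cdot e^{\lambda dA}X.
$$

Gronwall's inequality now yields

$$
e^{\lambda dA}X\le C,\qquad \int_{r_+}^Te^{\lambda dA}|\phi'|^2dr\le C.
$$

By the Cauchy-Schwarz inequality and $A'\ge c_1$,

$$
\mathrm{dist}(\phi(r),q)\le\int_r^T|\phi'|\le Ce^{-\lambda dA(r)/2}.
$$

Both $W$ and $U$ are stationary at $q$, so they differ from their vacuum values by $O(e^{-\lambda dA})$. The remaining bounds follow from $H=X+W$ and (2.4). ∎

If $A'(0)<0$, the same result holds at the other end, on an interval $[0,r_-]$.

### 2.5 The solutions

We can now remove the cutoff. Since $F_q(R)=-R^d(L_q^{-1}+o(1))$, the bound (2.10) implies

$$
A'(T)-A'(0)\ge L_p^{-1}+L_q^{-1}-o(1).
$$

By Lemma 3, either $A'(T)\le0$ or $A'(T)=L_q^{-1}+o(1)$, and similarly for $-A'(0)$. For large $R$ we must therefore have $A'(0)<0<A'(T)$. So Lemma 3 applies at both ends, and (2.13) holds on all of $[0,T]$.

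On $[r_+,T]$ we have $A'=\sqrt{L_q^{-2}-k^2}+O(e^{-\lambda dA})$, and the square root is bounded away from zero. For any $A_0\le A_1\le\log R$, the part of this branch with $A\ge A_1$ then satisfies

$$
\int e^{(d-2)A}dr-R^dA'(T)=F_q(R)-s_q(e^{A_1})+O(e^{-2A_1})+o(1). \tag{2.17}
$$

Here the first error is uniform in $R$, and the second tends to zero as $R\to\infty$. Taking $A_1=A_0$, doing the same at the other end, and comparing with (2.10), we obtain

$$
\int_{r_-}^{r_+}e^{(d-2)A}dr\le C.
$$

Since $e^{-A}\le H_*$, the length $r_+-r_-$ is bounded. Since $|A'|\le H_*$, the function $A$ is bounded on $[r_-,r_+]$. The second equation in (2.3) then bounds $\int_{r_-}^{r_+}|\phi'|^2$. Thus $\phi$ stays in a fixed compact set, and (2.4) bounds $|\phi'|$.

Translate $r_+$ to the origin. The lengths of both outer branches tend to infinity with $R$, and the solutions are uniformly bounded on compact intervals. Along a subsequence they converge to a solution of (2.3) on the whole line. The limit obeys (2.14) at both ends with $\lambda>1$, so it is a source-free interface.

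It remains to show that this interface minimises the entropy. Letting $R\to\infty$ and then $A_1\to\infty$ in (2.17) shows that, along the subsequence,

$$
\frac d2J_R-F_p(R)-F_q(R)\to\mathcal S. \tag{2.18}
$$

Take any source-free interface $(\hat\phi,\hat u)$, with entropy $\hat{\mathcal S}$, and restrict it to the region $\hat u\le R^{d/2}$. Modify $\hat\phi$ on a unit interval at each end so that it ends exactly at $p$ and $q$. By (2.5) this changes $P_{\hat\phi}$ by $o(R^{-d})$ on those intervals.

It therefore changes $I[\hat\phi,\hat uy]$ by at most $o(1)\max y^2$, where the maximum is over the two end intervals. On each of them $y^2\le2+2\int y'^2$, and $\hat u^2$ is of order $R^d$. The negative term in (2.12) absorbs the gradient term, and we obtain

$$
\frac d2J_R\le\frac d2I[\hat\phi,\hat u]+o(1)=F_p+F_q+\hat{\mathcal S}+o(1).
$$

With (2.18) this gives $\mathcal S\le\hat{\mathcal S}$, and Theorem 1 is proved. ∎

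## 3 Interfaces with a single scalar

### 3.1 A sharp criterion

Let $M=\mathbb R$, and let $q<p$ be vacua with $-d^2/4<m_q^2L_q^2<0<m_p^2$. We assume nothing about $U$ outside $[q,p]$. We use the standard asymptotics at $q$: the ratio $L_q\phi'/(\phi-q)$ tends to $-\Delta_q$ at a source-free end, and to $\Delta_q-d$ otherwise.

**Theorem 2.** *If there is a flow from $p$ to $q$ with $\phi'<0$ and a non-zero source, then there is a source-free interface with values in $[q,p]$. If $U_\phi>0$ on $(q,p)$, the converse also holds.*

*Proof.* Along the flow, write $A'=W(\phi)$. Then $W_\phi=-\phi'$ and $U=W^2-W_\phi^2/d$. The second derivative $W_{\phi\phi}=-\phi''/\phi'$ tends to $(d-\Delta_q)/L_q<d/(2L_q)$ at $q$, and to $(d-\Delta_p)/L_p<0$ at $p$.

Extend $U$ and $W$ from $[q,p]$ to $C^2$ periodic functions by reflection in $p$ and $q$. In the extended model both vacua are stable, and they are linked by the flow. Folding a path into $[q,p]$ leaves $P_\phi$ unchanged. The minimisers in Lemma 2 can thus be taken in $[q,p]$, and so can their limit.

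For the converse, note that any critical point of $\phi(r)$ with value in $(q,p)$ is a strict local maximum. A solution that leaves $p$ downwards therefore has $\phi'<0$ as long as $\phi>q$. This applies both to the given interface and to the $k=0$ solution that leaves $p$ with $A'>0$. Denote their functions $H$, regarded as functions of $\phi\in(q,p)$, by $H$ and $W$ respectively. By (2.4),

$$
H_\phi=c\sqrt{d(H^2-U)},\qquad W_\phi=\sqrt{d(W^2-U)}>0.
$$

Near $p$ we have $c<0$, so $H>1/L_p>W$. As $\phi$ decreases there can be no first point with $H=W$, since $c<1$ would give $H_\phi<W_\phi$ there. Hence $X=H-W>0$ throughout.

It follows that $W(q)=1/L_q$. The flat solution therefore does not overshoot $q$, and it is a monotonic flow.

Suppose that its source vanished. Along the interface, both $|\phi'|$ and $W_\phi$ would be asymptotic to $\Delta_q(\phi-q)/L_q$, and so

$$
X'\ge-|\phi'|\big(|\phi'|-W_\phi\big)=-\frac{d\,|\phi'|\,(H+W)}{|\phi'|+W_\phi}\,X=-\Big(\frac d{L_q}+o(1)\Big)X.
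$$

But $X=O\big((\phi-q)^2\big)$ decays at least at the rate $2\Delta_q/L_q>d/L_q$. This is a contradiction. ∎

### 3.2 A flow with no source-free interface

Theorem 2 does not exclude interfaces that leave $[q,p]$. We now give a model with no source-free interface of any shape. Its flow is of the bouncing type described in [16].

Put $\epsilon=1/(2d)$ and $p=1/(6d)$. Let $U$ be any smooth function with $1\le U\le1+\epsilon$ such that:

- $U=1+\dfrac{\epsilon\,\phi^2}{2(1+\phi^2)}$ for $\phi\le0$;
- $U_\phi>0$ on $(0,p)$ and $U_\phi<0$ on $(p,\infty)$;
- $U(p)=1+\epsilon$ and $U_{\phi\phi}(p)<0$.

The vacuum $q=0$ has $m^2=-1/4$, and $p$ has $m^2>0$. Both obey the strict BF bound.

**Theorem 3.** *This model has a flow from $p$ to $0$ with a non-zero source, but no source-free interface between $p$ and $0$.*

*Proof.* We treat together an arbitrary interface and the flat solution that leaves $p$ downwards. Critical points of $\phi(r)$ are strict local maxima if $0<\phi<p$, and strict local minima if $\phi<0$ or $\phi>p$. So an interface has $\phi<p$, and in both cases $\phi$ decreases as long as it is positive.

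First, $\phi$ must cross zero. Otherwise $H$ would pass from $\sqrt{1+\epsilon}$ to $1$ while $\phi$ moved monotonically through a distance $p$. In that range of $H$, (2.4) gives $|\phi'|^2\le d\epsilon<1$, so $|H'|\le|\phi'|$. This would imply $\sqrt{1+\epsilon}-1\le p=\epsilon/3$, which is false.

Next, $\phi$ has a turning point $r_t$ with $\phi(r_t)<0$. For an interface this is because $\phi\to0$. For the flat solution, $A'\ge1$, and so $\phi''\ge d|\phi'|+\frac d2|U_\phi|$ while $\phi$ is negative and decreasing. The first term keeps $\phi$ bounded, and the second then forces $\phi'$ to vanish.

We claim that $A'>0$ and $H^2<1+\epsilon$ for all $r\ge r_t$. On any interval where $A'\le0$, the function $H$ is non-decreasing. A maximal such interval begins either at $r=-\infty$, where $H^2=1+\epsilon$, or at a point with $A'=0$ and $A''\le0$. At such a point $H^2\le d(H^2-U)$, so $H^2\ge d/(d-1)>1+\epsilon$. Thus $A'\le0$ implies $H^2\ge1+\epsilon$. At $r_t$ we have $H^2=U<1+\epsilon$, and the claim follows from (2.4).

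Finally, let $Y=\phi'+A'\phi=e^{-A}(e^A\phi)'$, which is negative at $r_t$. At a first later zero of $Y$ we would have $\phi<0$ and $\frac d2U_\phi/\phi\le\frac14$. Hence

$$
\frac{Y'}\phi=(d-1)A'^2+k^2-\phi'^2-\frac d2\frac{U_\phi}\phi\ \ge\ dU-(d-1)H^2-\frac14\ >\ d-(d-1)(1+\epsilon)-\frac14>0.
$$

This gives $Y'<0$, which is impossible at a first zero. So $\phi$ stays negative and $e^A|\phi|$ increases. Since $d\ge2$, condition (2.5) fails.

The flat solution increases monotonically after $r_t$. It converges to the only available critical point of $U$, namely $0$, and is therefore a flow with a non-zero source. ∎

By Theorem 1 the UV vacuum of this model is not stable. By Theorem 4 below, the model does have interfaces with a UV source.

## 4 Interfaces for transverse RG flows

### 4.1 The solutions

We now drop the assumptions of stability and boundedness. Equations (2.3), together with $k'=-A'k$, define a dynamical system on the $(2n+1)$-dimensional constraint surface $\Sigma$ in the variables $(\phi,\phi',A',k)$. Flows lie in the invariant hypersurface $k=0$.

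A vacuum $q$ gives a fixed point $q^+=(q,0,1/L_q,0)$, with eigenvalues

$$
-\frac1{L_q},\qquad -\frac{\Delta_i}{L_q},\qquad \frac{\Delta_i-d}{L_q}.
$$

If no scalar is massless, this point is hyperbolic. Its unstable manifold $\mathcal M^u(q^+)$ lies in $k=0$, and has dimension equal to the number of irrelevant operators. Its stable manifold $\mathcal M^s(q^+)$ is transverse to $k=0$.

We call a flow from $p$ to $q$ *transverse* if $\mathcal M^u(p^+)$ and $\mathcal M^s(q^+)$ meet transversally along it. This is the precise meaning that we give to "generic". It is automatic when all the scalars are dual to relevant operators at $q$.

**Theorem 4.** *Let $p$ and $q$ be vacua with no massless scalars that obey the BF bound, strictly at $p$. Suppose that there is a transverse flow from $p$ to $q$. Then there are interfaces between $p$ and $q$ that are source-free on the $p$ side and approximate any finite part of the flow arbitrarily well. They come in families with as many parameters as there are relevant scalar operators at $q$.*

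The idea is to perturb a broken trajectory, consisting of the $AdS_d$-sliced vacuum $p$ followed by the flow. This configuration was seen numerically as a limit in [3], and is an instance of the flow fragmentation of [9].

We use the inclination lemma [18]. Suppose a disc of dimension $\dim\mathcal M^u$ meets the stable manifold of a hyperbolic fixed point transversally. Then its images at late times contain discs that converge, in $C^1$, to any given compact disc in $\mathcal M^u$.

*Proof.* Let $\Gamma$ be the orbit with $\phi=p$ and $e^A=L_p\cosh(r/L_p)$. It lies in $\mathcal M^s(p^+)$.

Near the end $r=-\infty$ of $\Gamma$, use $A$ as the independent variable and eliminate $A'$ with the constraint. This gives a second order system for $\phi(A)$, whose asymptotic exponents $-\Delta_i$ and $\Delta_i-d$ lie on opposite sides of $-d/2$. The stable manifold theorem with an exponential weight [17] gives a smooth $n$-parameter family of source-free solutions, tangent to the $n$ normalisable modes. Together they sweep out an $(n+1)$-dimensional invariant manifold $\Lambda$ containing $\Gamma$.

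At linear order about $\Gamma$ the scalars decouple from the metric, and each mass eigenmode obeys

$$
f''+\frac d{L_p}\tanh\Big(\frac r{L_p}\Big)f'=m^2f. \tag{4.1}
$$

If $m^2>0$, the maximum principle forbids a non-zero solution that decays at both ends. Take a disc in $\Lambda$, centred on a point of $\Gamma$ and tangent to the normalisable modes with $m^2>0$. It has the dimension of $\mathcal M^u(p^+)$. None of its non-zero tangent vectors decays as $r\to\infty$, so it is transverse to $\mathcal M^s(p^+)$.

Apply the inclination lemma to a compact disc in $\mathcal M^u(p^+)$ with a point of the flow in its interior. Since the flow is transverse, the late-time images of our disc meet $\mathcal M^s(q^+)$ transversally, at points converging to the flow. These points have $k>0$ and lie in $\Lambda$, so their orbits are the required interfaces.

Near each such orbit, $\Lambda\cap\mathcal M^s(q^+)$ has dimension $n+1-\dim\mathcal M^u(q^+)$. Removing translations of $r$ leaves the stated number of parameters. ∎

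### 4.2 Superconformal interfaces in $D=4$

Consider $\mathcal N=1$ supergravity with any number of chiral multiplets, with Kähler potential $\mathcal K$ and holomorphic superpotential $\mathcal V$. Then

$$
|\phi'|^2=\mathcal K_{a\bar b}\,z^{a\prime}\bar z^{\bar b\prime},\qquad W=e^{\mathcal K/2}|\mathcal V|,\qquad U=W^2-\tfrac13|\nabla W|^2.
$$

The BPS equations of [3,4] keep their form for several multiplets. Write $e^{i\xi}e^{\mathcal K/2}\mathcal V=We^{-i\vartheta}$, where $\xi$ is the phase of the Killing spinor, and let $\mathcal J$ be the complex structure. Where $W>0$ the equations become

$$
\phi'=-(\cos\vartheta+\sin\vartheta\,\mathcal J)\nabla W,\qquad \vartheta'=-\sin\vartheta\Big(W-\frac{|\nabla W|^2}W\Big), \tag{4.2}
$$

with $A'=W\cos\vartheta$ and $k=W\sin\vartheta$. They imply (2.3). BPS flows have $\vartheta=0$, and are gradient flows of $W$.

**Theorem 5.** *Let $p$ and $q$ be non-degenerate critical points of $W$ with $W>0$, joined by a gradient flow along which their unstable and stable manifolds are transverse. Then there are superconformal interfaces between $p$ and $q$ that are source-free on the $p$ side and approximate any finite part of the flow arbitrarily well.*

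*Proof.* We repeat the previous argument for the system (4.2). In suitable complex coordinates at $p$, the operator $L_p\,\mathrm{Hess}\,W$ acts as $f^a\mapsto f^a+\mu_a\bar f^a$. Here $\mu_a\ge0$, and $\mu_a\ne1$ by non-degeneracy. The fixed points with $\vartheta=0$ are hyperbolic and attracting in the $\vartheta$ direction. At $p$ there is one unstable direction for each $\mu_a>1$.

Along $\Gamma$ the angle $\vartheta$ decreases from $\pi$ to $0$, and the linearised equations are

$$
L_pf'=-e^{i\vartheta}(f+\mu\bar f).
$$

For each $\mu>1$ there is a solution that decays as $e^{-(1+\mu)A}$ when $r\to-\infty$. The stable manifold theorem, with a weight between $3/2$ and $2$, gives a disc of source-free solutions tangent to these modes.

Now $\mathrm{Im}f$ obeys (4.1) with $m^2L_p^2=(\mu-1)(\mu+2)>0$. If $f$ also decayed as $r\to\infty$, we would have $\mathrm{Im}f=0$. Then $(1+\mu)\sin\vartheta\,\mathrm{Re}f=0$, and so $f=0$. The disc is therefore transverse to the stable manifold, and the inclination lemma applies as before. ∎

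### 4.3 Supergravity examples

**$\mathcal N=4$ SYM and LS.** Take the $D=5$ model of [3] and set $\alpha=0$. This truncation preserves $SU(2)\times U(1)_R$ and contains the flow of [19]. The dimensions are $\Delta=2,3$ in the UV, and $\Delta=1+\sqrt7,\ 3+\sqrt7$ in the IR. Theorem 4 gives a two-parameter family of type IIB interfaces with no sources on the LS side. They preserve the full internal symmetry of the flow, whereas the supersymmetric interfaces of [3] break $U(1)_R$.

**ABJM theory.** The ABJM vacuum has all $\mu_a=0$, so flows from it are transverse. The $G_2^\pm$ vacua have $\mu=\sqrt6$. In the two-multiplet $SU(3)$ invariant model, the $SU(3)\times U(1)$ vacuum has $\mu=(\sqrt{17}\pm1)/2$ [20]. Theorem 5 applied to the known BPS flows [20] proves that superconformal RG interfaces exist in all these cases. Numerical solutions of these types appear in [3,4,8].

**Source-free examples.** In the $D=5$ model of [3] it is consistent to set $\alpha=\beta=0$. Put $z=-i\tanh(\chi/2)$ and $L=1$. Then

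$$
|\phi'|^2=\tfrac23\chi'^2,\qquad U=\tfrac12\cosh^2\!\chi\,(3-\cosh^2\!\chi).
$$

The function $W=\frac13(2+\cosh^2\chi)$ satisfies

$$
W^2-\tfrac14|\nabla W|^2-U=\tfrac49\sinh^4\chi,
$$

and its Hessian at the origin is $1<2$. The global maxima of $U$, at $\cosh^2\chi=3/2$, are the $SU(3)\times U(1)$ vacua, and $U\ge1$ between them. Theorem 1 gives source-free type IIB solutions that join the $\mathcal N=4$ vacuum to each of these vacua, and that join the two to each other. These IR vacua are stable only within the truncation [21].

For an example in which both vacua are supersymmetric, Theorem 2 applies to the single-scalar $D=3$ flow of [22], which is driven by a source with $\Delta=3/2$.

## 5 Discussion

We have shown that a transverse holographic RG flow between vacua with no massless scalars gives a family of RG interfaces, as anticipated in [3]. The existence of a source-free member depends on the global stability of the vacua. For stable vacua and a potential bounded below, such a member exists, and no flow between the two vacua is needed provided they are linked. Theorem 3 shows that the BF bound alone does not suffice.

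Theorem 1 does not cover the source-free solutions of [3] themselves. In those models the potential is unbounded below, and $\mathcal N=4$ SYM has scalars that saturate the BF bound. A variational treatment would have to deal with walls that escape to the boundary along the Coulomb branch. It may require saddle points of $J$ instead of minima.

We have not shown that the entropy minimising solution is unique, or that it is supersymmetric when the theory is. We have also not studied fluctuations that depend on the $AdS_d$ coordinates. Minimality suggests that the scalars give rise to no relevant interface operator, and it would be interesting to prove this.

## A Improving the superpotential

**Lemma 4.** *Let $q$ be stable and let $b>0$. There are $\kappa>1$ and a $C^2$ function $\tilde W$, with $\inf\tilde W>0$, $\tilde W(q)=1/L_q$ and $\nabla\tilde W(q)=0$, such that $U\le\tilde W^2-\frac\kappa d|\nabla\tilde W|^2$ wherever $\tilde W\le b$.*

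*Proof.* Let $W$ satisfy (2.7), let $w=\inf W$, and let $x$ be normal coordinates at $q$. By the Hessian condition there is $\sigma\in(0,1)$ such that, on a small ball,

$$
\nabla W\cdot\nabla|x|^2\le(1-\sigma)\,d\,W|x|^2.
$$

Choose a smooth, concave, non-decreasing function $g$, with $g(t)=t$ near $0$, that becomes constant inside this ball. Let $f=g(|x|^2)$, extended as a constant. Since $0\le tg'\le g$, we have on all of $M$

$$
\nabla W\cdot\nabla f\le(1-\sigma)\,d\,Wf,\qquad |\nabla f|^2\le Cf.
$$

Put $\tilde W=W+\epsilon f$. For small $\epsilon>0$,

$$
\tilde W^2-\tfrac1d|\nabla\tilde W|^2-U\ \ge\ 2\epsilon\big(Wf-\tfrac1d\nabla W\cdot\nabla f\big)-\tfrac{\epsilon^2}d|\nabla f|^2\ \ge\ \epsilon\sigma wf.
$$

On $\{\tilde W\le b\}$ we also have $|\nabla\tilde W|^2\le C_bf$. Near $q$ this holds because $\nabla\tilde W(q)=0$. Elsewhere it holds because $f$ is bounded below by a positive constant and the gradient is bounded. The lemma follows with $\kappa=1+d\epsilon\sigma w/C_b$. ∎
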